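# Néel and anti-damping torques in a Rashba honeycomb antiferromagnet with equivalent sublattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electrical control of an antiferromagnet relies on a current-induced staggered spin polarization. For the honeycomb $s$-$d$ model with Rashba coupling and equivalent sublattices, simulations and a ladder calculation have both reported that symmetry forbids this polarization. We show that it is finite. We solve the low-energy kinetic equation of the model in closed form for dilute on-site impurities of any strength, any direction of the Néel vector, and any ratio of the Fermi, exchange and Rashba energies. Skew scattering transfers electrons between Fermi surfaces and produces an anti-damping torque. Per unit current, this torque is independent of impurity concentration, and for resonant impurities it can exceed the Edelstein torque. Trigonal warping adds a field-like Néel torque, which in the half-metal regime does not depend on the impurities at all. The solution also explains the orientation-independent Edelstein coefficient seen in the simulations.

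## I. Introduction

Antiferromagnets have fast spin dynamics and no stray fields, which makes them attractive for information storage [1]. An electric current acts efficiently on the Néel vector $\boldsymbol\ell$ if it induces a staggered spin density $\delta\mathbf s_-$ [2,3]. The part of $\delta\mathbf s_-$ that is even in $\boldsymbol\ell$ gives the field-like Néel torque used to switch CuMnAs [4]. The odd part gives a non-staggered anti-damping torque. In the square-lattice Rashba model of Refs. [2,3] the latter is an interband effect, so its ratio to the current tends to zero in the clean limit.

Sokolewicz *et al.* [5] simulated a disordered honeycomb antiferromagnet with Rashba coupling. They concluded that both torques vanish identically unless the two sublattices have different exchange couplings. Baglai *et al.* [6] summed ladder diagrams for the Dirac limit of the model, in the metal regime and with Gaussian scalar disorder. They also obtained $\delta\mathbf s_-=0$ in the collinear state. Both works attribute the zero to sublattice symmetry.

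Mechanisms outside the Born and Dirac approximations are known in other systems. Scattering on nonmagnetic impurities generates anti-damping torques in Dirac ferromagnets [7,8]. Sousa *et al.* [7] traced them to skew scattering, with analytical results to leading order in the in-plane magnetization. Sarkar and Agarwal [9] found an asymmetric-scattering contribution to the Néel torque of $\mathcal{PT}$-symmetric CuMnAs, of zeroth order in impurity density. Trigonal warping has been linked to the "3m" torque of ferromagnets [10].

In the present work we show that skew scattering and warping each give a finite $\delta\mathbf s_-$ in the symmetric model of Ref. [5], at the same order in impurity concentration as the Drude current. The general solution is Eqs. (18)–(20). The anti-damping torque is evaluated in Eqs. (21)–(24) and (29), and the Néel torque in Eqs. (33) and (34).

## II. Model

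In the sublattice basis (A, B), the Bloch Hamiltonian is

$$
H=\begin{pmatrix}-\Delta\,\boldsymbol\ell\cdot\boldsymbol\sigma&h\\ h^\dagger&\Delta\,\boldsymbol\ell\cdot\boldsymbol\sigma\end{pmatrix},\qquad
h=-\sum_{n=1}^3e^{i\mathbf k\cdot\mathbf d_n}\Big[w+\frac{i\lambda}{a}(\boldsymbol\sigma\times\mathbf d_n)_z\Big].\tag{1}
$$

Here $\mathbf d_1=a(0,1)$ and $\mathbf d_{2,3}=a(\pm\sqrt3,-1)/2$. The unit vector $\boldsymbol\ell$ has polar angle $\theta$ and azimuth $\phi$. Each site carries, with probability $n_{\rm imp}$, a potential $V$. An overline denotes the average over an arbitrary distribution of $V$, and $V=\infty$ describes a vacancy.

Near the points $\varsigma\mathbf K$, with $\varsigma=\pm$ and $\mathbf K=(4\pi/3\sqrt3a,0)$, we set $\mathbf p=\hbar v(\mathbf k-\varsigma\mathbf K)$, $v=3wa/2\hbar$ and $\alpha=3\lambda/2$. The hopping part of $h$ is $(\varsigma p_x-ip_y)-(\varsigma p_x+ip_y)^2/6w+\dots$. The Rashba part follows by applying $\alpha(\hat{\mathbf z}\times\boldsymbol\sigma)\cdot\partial_{\mathbf p}$ to it. In the basis $(\psi_{\rm A},\psi_{\rm B})$ for $\varsigma=+$ and $(\psi_{\rm B},-\psi_{\rm A})$ for $\varsigma=-$,

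$$
H_\varsigma=\begin{pmatrix}\mathbf D\cdot\boldsymbol\sigma&\Pi^\dagger-\varsigma\Pi^2/6w\\ {\rm h.c.}&-\mathbf D\cdot\boldsymbol\sigma\end{pmatrix},\qquad
\Pi=p_++2i\alpha|{\uparrow}\rangle\langle{\downarrow}|,\tag{2}
$$

where $\mathbf D=-\varsigma\Delta\boldsymbol\ell$. We write $p_\pm=p_x\pm ip_y$, and likewise for $\mathbf D$, $\boldsymbol\ell$, the velocity and the current.

We take $\alpha,\Delta>0$. These energies and the Fermi energy $E$ are small compared with $w$, but their ratios are arbitrary. Dropping the $1/w$ term gives the Dirac limit used in Refs. [5,6], which fixes our sign convention for $\lambda$. That term is restored in Sec. VI.

The Dirac limit can be diagonalized for any $\boldsymbol\ell$. For $b=(\varsigma,\eta)$ with $\eta=\pm$, define

$$
E_\varsigma=E+\varsigma\Delta\ell_z,\qquad R_\eta=E-\eta\alpha,\qquad \boldsymbol\mu_b=\Delta\boldsymbol\ell+\varsigma\eta\alpha\hat{\mathbf z}.\tag{3}
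$$

The states of energy $E$ are

$$
\psi=\frac{\big(D_-+i\eta p_-,\;E_\varsigma,\;i\eta E_\varsigma,\;p_+-i\eta D_+\big)^{\!\top}}{2\sqrt{E_\varsigma R_\eta}},\qquad
p^2=p_b^2\equiv R_\eta^2-\mu_b^2=E^2-\Delta^2-2\eta\alpha E_\varsigma.\tag{4}
$$

Indeed, the outer rows of $H_\varsigma\psi=E\psi$ hold identically, and each inner row reduces to $p^2=p_b^2$. The spectrum agrees with Ref. [6].

There is one Fermi circle for each $b$ with $p_b^2>0$. Sums over $b$ or $\eta$ include only these circles unless stated otherwise. Two circles in one valley never coincide, because $E_\varsigma=0$ implies $p_b^2\le0$. The density of states of a circle, per unit cell of area $\mathcal A$, is $\nu_b=\nu_0|R_\eta|$ with $\nu_0=1/\sqrt3\pi w^2$.

We write the spin density matrices of a state on the two sublattices as

$$
\rho^{\rm A,B}=\tfrac14\big[1\pm q+(\mathbf S\pm\mathbf N)\cdot\boldsymbol\sigma\big].\tag{5}
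$$

The velocity is $v\mathbf u$ with $\mathbf u=\mathbf p/R_\eta$. Substitution of Eq. (4) gives

$$
\mathbf S_\parallel=-\eta\,\hat{\mathbf z}\times\mathbf u,\qquad
S_z=\varsigma q=-\frac{\varsigma\eta\Delta}{E_\varsigma}(\boldsymbol\ell\times\mathbf u)_z,\qquad
\mathbf N=\mathbf N_b\equiv-\frac{\boldsymbol\mu_b}{R_\eta}.\tag{6}
$$

The staggered spin $\mathbf N$ is constant on each circle. A drift of the electrons therefore cannot polarize it, but a transfer of electrons between circles can.

## III. Scattering approach

At order $1/n_{\rm imp}$, linear response is given by the Boltzmann equation with the exact single-impurity $T$ matrix [11]. We work at this order, taking the dilute limit before any other. Intrinsic and side-jump terms are of order $n_{\rm imp}^0$ and are omitted, as are localization corrections.

Let an electric field $\boldsymbol{\mathcal E}$ change the occupation of state $k$ by $\chi_k\delta(E-\varepsilon_k)$. Let $\langle\cdots\rangle$ denote $\sum_k\delta(E-\varepsilon_k)\cdots$ per unit cell, with a prime for a sum over $k'$. Then

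$$
\frac{\chi_k}{\tau_k}-\langle W_{kk'}\chi_{k'}\rangle'=ev\,\mathbf u_k\cdot\boldsymbol{\mathcal E},\qquad
\frac1{\tau_k}=\langle W_{k'k}\rangle',\qquad\langle\chi\rangle=0,\tag{7}
$$

$$
W_{kk'}=\frac{2\pi n_{\rm imp}}{\hbar}\sum_{X={\rm A,B}}\overline{{\rm tr}\big(\rho^X_kT_X\rho^X_{k'}T_X^\dagger\big)},\qquad T_X=(V^{-1}-g_X)^{-1}.\tag{8}
$$

Here $g_X$ is the retarded on-site Green's function. The rate includes intervalley scattering, and the last condition in Eq. (7) fixes the electron density. The current density and the uniform and staggered spin densities are

$$
\mathbf j=\frac{ev}{\mathcal A}\langle\chi\mathbf u\rangle,\qquad
\delta\mathbf s_+=\frac{\langle\chi\mathbf S\rangle}{2\mathcal A},\qquad
\delta\mathbf s_-=\frac{\langle\chi\mathbf N\rangle}{2\mathcal A}.\tag{9}
$$

The corresponding torques are $(J\mathcal A/\hbar)\,\boldsymbol\ell\times\delta\mathbf s_\pm$, where $J$ is the $s$-$d$ coupling [5].

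To find $g_X$, note that $q$ and $\mathbf S$ vanish on angular averaging. The two bands $\eta\alpha\pm(p^2+\mu_b^2)^{1/2}$ then contribute $(R_\eta-\boldsymbol\mu_b\cdot\boldsymbol\sigma)/2(p_b^2-p^2)$ on sublattice A. Integrating with the measure $\nu_0\,p\,dp$ gives

$$
g_{\rm A,B}=-\frac{\nu_0}{4}\sum_{{\rm all}\ b}(R_\eta\mp\boldsymbol\mu_b\cdot\boldsymbol\sigma)\,
\ln\frac{9w^2}{-p_b^2-i0\,{\rm sgn}R_\eta}.\tag{10}
$$

The coefficient of the cutoff logarithm is independent of $\alpha$, so the constant $9w^2$ is that of the ordinary honeycomb lattice [12]. At $\alpha=0$, the zone average of $(\epsilon^2+|h|^2/w^2)^{-1}$ is

$$
\frac2\pi\int_0^{\pi/2}\frac{dx}{\sqrt{[\epsilon^2+(2\cos x-1)^2][\epsilon^2+(2\cos x+1)^2]}}=\frac{\ln(9/\epsilon^2)}{\sqrt3\pi}+o(1),\qquad\epsilon\to0 .
$$

With the local density of states $\hat\nu_X=\langle\rho^X\rangle$, the relation $g_X-g_X^\dagger=-2\pi i\hat\nu_X$ yields the optical theorem

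$$
T_X\hat\nu_XT_X^\dagger=T_X^\dagger\hat\nu_XT_X=(T_X^\dagger-T_X)/2\pi i.\tag{11}
$$

Hence $\langle W_{kk'}\rangle'=\langle W_{k'k}\rangle'$, and the quadratic form of the collision operator is $\frac12\langle\langle W_{kk'}(\chi_k-\chi_{k'})^2\rangle'\rangle$.

On any pair of circles, $W$ is a nonnegative trigonometric polynomial. Its mean is positive because $|\mathbf N_b|<1$ and $T_X$ is invertible. The quadratic form thus vanishes only for constant $\chi$. Consequently Eq. (7) has a unique solution, and the conductivity is positive.

## IV. Symmetry consideration

In the Dirac limit, reversing $\boldsymbol\ell$ is equivalent to exchanging the valleys and the sublattices. This is the symmetry invoked in Refs. [5,6]. By Eq. (6) it preserves $\mathbf u$ and $\mathbf S$ and reverses $\mathbf N$, so

$$
\delta\mathbf s_\pm(-\boldsymbol\ell)=\pm\,\delta\mathbf s_\pm(\boldsymbol\ell).\tag{12}
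$$

This removes the odd part of $\delta\mathbf s_+$, as found in Ref. [5]. It allows an odd $\delta\mathbf s_-$.

Time reversal also maps $\boldsymbol\ell$ to $-\boldsymbol\ell$. It reverses $\mathbf u$, $\mathbf S$ and $\mathbf N$, and it transposes $W$. If $W_{kk'}=W_{k'k}$, as in the Born approximation, then $\chi$ changes sign and both spin densities are even in $\boldsymbol\ell$. Together with Eq. (12), this gives $\delta\mathbf s_-=0$, consistent with the ladder result [6].

The zero therefore rests on two approximations. Beyond the Born approximation $W$ is not symmetric, and an odd $\delta\mathbf s_-$ is allowed. Beyond the Dirac limit the term $\varsigma\Pi^2$ violates Eq. (12), and an even $\delta\mathbf s_-$ is allowed. We now compute both.

## V. Results in the Dirac limit

### A. General

Choose $\mathbf e_1$ along the in-plane part of $\boldsymbol\ell$, $\mathbf e_3=\hat{\mathbf z}$, and $\mathbf e_2=\mathbf e_3\times\mathbf e_1$. By Eq. (10), $T_{\rm A}$ has no $\sigma_2$ component and $T_{\rm B}=\sigma_2T_{\rm A}\sigma_2$. The impurities enter only through the real $4\times4$ matrix

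$$
M_{\mu\nu}=\tfrac12\,\overline{{\rm tr}\big(\sigma_\mu T_{\rm A}\sigma_\nu T_{\rm A}^\dagger\big)},\qquad\sigma_0=1.\tag{13}
$$

Equations (5) and (6) give $\rho^{\rm A}=\frac14(f+o)_\mu\sigma_\mu$ and $\sigma_2\rho^{\rm B}\sigma_2=\frac14(f-o)_\mu\sigma_\mu$, with the four-vectors

$$
f_k=f_b-\eta u_1e_2,\quad f_b=(1,\mathbf N_b),\qquad
o_k=\eta u_2\,o_\varsigma,\quad o_\varsigma=(\varsigma\beta_\varsigma,1,0,\beta_\varsigma).
$$

Here $\beta_\varsigma=-\varsigma\Delta\sin\theta/E_\varsigma$, and $e_\mu$ are the unit four-vectors. The rate becomes

$$
W_{kk'}=\kappa\,\big(f_k^\top Mf_{k'}+o_k^\top Mo_{k'}\big),\qquad\kappa=\pi n_{\rm imp}/2\hbar.\tag{14}
$$

The row vector $\langle f\rangle^\top M$ has components $2\,\overline{{\rm tr}(\sigma_\nu T_{\rm A}^\dagger\hat\nu_{\rm A}T_{\rm A})}$. Its component 0 is positive, and its component 2 vanishes by Eq. (11). The lifetime is therefore constant on each circle: $1/\tau_b=\kappa\langle f\rangle^\top Mf_b$.

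We define the concentration-independent quantities

$$
\begin{gathered}
\gamma_b=\frac{\nu_b}{\langle f\rangle^\top Mf_b},\qquad z_b=\frac{\gamma_bp_b^2}{2R_\eta^2},\qquad C=\sum_b\gamma_bf_bf_b^\top M,\\
Z_\varsigma=\sum_\eta z_{\varsigma\eta},\qquad Z'_\varsigma=\sum_\eta\eta z_{\varsigma\eta},\qquad\Gamma_{\varsigma\varsigma'}=o_\varsigma^\top Mo_{\varsigma'},
\end{gathered}\tag{15}
$$

together with $Z=\sum_\varsigma Z_\varsigma$ and $Z'=\sum_\varsigma Z'_\varsigma$.

Let $\mathbf F=ev\boldsymbol{\mathcal E}/\kappa$ and $\Phi=\langle\chi f\rangle$, and let $Y_\varsigma$ be the contribution of valley $\varsigma$ to $\langle\chi\eta u_2\rangle$. Equation (7) reads

$$
\chi_k=\kappa\tau_b\Big\{f_b^\top M\Phi+u_1\big[F_1-\eta(M\Phi)_2\big]+u_2\big[F_2+\eta(\Gamma Y)_\varsigma\big]\Big\}.\tag{16}
$$

No angular harmonic has been discarded. Inserting Eq. (16) into the definitions of $\Phi$ and $Y$ closes the system:

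$$
\Phi_\mu=(C\Phi)_\mu\ \ (\mu=0,1,3),\qquad
\Phi_2=-Z'F_1+Z(M\Phi)_2,\qquad
Y_\varsigma=Z'_\varsigma F_2+Z_\varsigma(\Gamma Y)_\varsigma.\tag{17}
$$

Since $\langle f\rangle^\top MC=\langle f\rangle^\top M$, the equation with $\mu=0$ follows from those with $\mu=1,3$. It is replaced by the constraint $\Phi_0=0$. Then $\Phi_{1,3}=\xi_{1,3}\Phi_2$ and $Y=F_2\,y$, where

$$
\begin{pmatrix}\xi_1\\ \xi_3\end{pmatrix}=\begin{pmatrix}1-C_{11}&-C_{13}\\-C_{31}&1-C_{33}\end{pmatrix}^{-1}\begin{pmatrix}C_{12}\\C_{32}\end{pmatrix},\qquad
y=\big[1-{\rm diag}(Z_\varsigma)\Gamma\big]^{-1}\begin{pmatrix}Z'_+\\Z'_-\end{pmatrix}.\tag{18}
$$

With $\tilde M=M_{22}+M_{21}\xi_1+M_{23}\xi_3$, the remaining equation gives $\Phi_2=-Z'F_1/(1-\tilde MZ)$.

All these inverses exist. Otherwise the homogeneous kinetic equation would have a nonconstant solution, which Sec. III excludes. For the first matrix in Eq. (18), the same argument is applied to the angle-averaged rate $\kappa f_b^\top Mf_{b'}$.

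By Eq. (16), circle $b$ carries the current

$$
\mathbf j_b=\frac{ev}{\mathcal A}\,z_b\Big\{(F_1-\eta\tilde M\Phi_2)\,\mathbf e_1+F_2\big[1+\eta(\Gamma y)_\varsigma\big]\mathbf e_2\Big\}.
$$

Eliminating $\mathbf F$ in favor of $\mathbf j=\sum_b\mathbf j_b$, we obtain

$$
\delta\mathbf s_+=\frac{a_2j_1\mathbf e_2-j_2(a_1\mathbf e_1+a_3\hat{\mathbf z})}{2ev},\qquad
\delta\mathbf s_-=\frac{a_2j_1}{2ev}\,(\xi_1\mathbf e_1+\xi_3\hat{\mathbf z}),\tag{19}
$$

$$
a_2=\frac{-Z'}{Z-\tilde M(Z^2-Z'^2)},\qquad
(a_1,a_3)=-\frac{\sum_\varsigma(1,\beta_\varsigma)\,y_\varsigma}{Z+\sum_\varsigma Z'_\varsigma(\Gamma y)_\varsigma}.\tag{20}
$$

This is the complete solution for any number of Fermi circles and any impurity distribution. None of its coefficients depends on $n_{\rm imp}$. The torque from $\delta\mathbf s_-$ is proportional to $(\boldsymbol\ell\cdot\mathbf j)\,\boldsymbol\ell\times\hat{\mathbf z}$.

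### B. In-plane Néel vector

For $\theta=\pi/2$ and $E>0$, the matrices $\hat\nu_{\rm A}$, $g_{\rm A}$ and $T_{\rm A}$ are diagonal in the spin projection $\sigma=\uparrow,\downarrow=\pm1$ along $\boldsymbol\ell$. We denote their eigenvalues by $\nu_\sigma=\frac12\nu_0\sum_\eta(R_\eta-\sigma\Delta)$, $g_\sigma$ and $t_\sigma$.

The matrix $M$ does not couple the indices 2, 3 to 0, 1. Its transverse block is

$$
M_{22}=M_{33}={\rm Re}\,\mathcal T,\qquad M_{32}=-M_{23}={\rm Im}\,\mathcal T,\qquad\mathcal T=\overline{t_\downarrow t_\uparrow^*}.
$$

The quantity $\mathcal T$ is a single-impurity analog of the spin-mixing conductance [13].

The valley sum removes the (0,3) and (1,3) elements of $\sum_b\gamma_bf_bf_b^\top$. Calling its (3,3) element $K$, we find $\xi_1=0$ and

$$
\delta\mathbf s_-=\xi_3\,\boldsymbol\ell\times\delta\mathbf s_+,\qquad
\xi_3=\frac{K\,{\rm Im}\,\mathcal T}{1-K\,{\rm Re}\,\mathcal T},\qquad
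K=\sum_\eta\frac{\nu_0\alpha^2}{\sum_\sigma(R_\eta-\sigma\Delta)\,\nu_\sigma\overline{|t_\sigma|^2}}.\tag{21}
$$

The torque has the anti-damping form $\boldsymbol\ell\times(\boldsymbol\ell\times\delta\mathbf s_+)$, and $|\xi_3|$ is its ratio to the Edelstein [14] torque.

The mechanism is as follows. A nonmagnetic impurity sees a spin-polarized local density of states, so it rotates the Edelstein spin about $\boldsymbol\ell$, in opposite senses on A and B. This injects staggered spin along $\hat{\mathbf z}$. Since $N_z=-\varsigma\eta\alpha/R_\eta$, that spin is stored as a valley imbalance.

For identical impurities,

$$
{\rm Im}\,\mathcal T=\pi|t_\uparrow t_\downarrow|^2\Big[\frac{\nu_\uparrow-\nu_\downarrow}{V}+\nu_\downarrow{\rm Re}\,g_\uparrow-\nu_\uparrow{\rm Re}\,g_\downarrow\Big].\tag{22}
$$

Because $\nu_\uparrow\ne\nu_\downarrow$, this vanishes at exactly one value of $1/V$.

The coefficient $a_2$ never vanishes. Indeed, $z_b\propto(R_\eta^2-\alpha^2-\Delta^2)/(R_\eta-\Delta')$, with an $\eta$-independent $|\Delta'|<\Delta$. This increases with $R_\eta$, so $Z'<0$. Thus, for $\boldsymbol\ell\cdot\mathbf j\neq0$, *the anti-damping torque is nonzero at every Fermi energy in the conduction band, for all impurity strengths but one.*

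To see how large it can be, take energies at which only the two circles with $\eta=-$ exist, and call their radius $p$. Then $Z'=-Z$ and $a_2=1$. Write $1/t_\sigma=\pi\nu_\sigma(c_\sigma+i)$ and $L_\eta=\ln(9w^2/|p_{\varsigma\eta}^2|)$. Equation (10) gives

$$
\pi c_\sigma=L_++L_-+\frac{2/\nu_0V-2\alpha L_+}{R_--\sigma\Delta}.
$$

Using $R_-^2-\Delta^2=\alpha^2+p^2$ in Eq. (21), we find

$$
\xi_3=\frac{2\alpha^2(c_\downarrow-c_\uparrow)}{(\alpha^2+p^2)(c_\downarrow-c_\uparrow)^2+2p^2(1+c_\uparrow c_\downarrow)}.\tag{23}
$$

As $E$ approaches the band bottom $E_0=\sqrt{\alpha^2+\Delta^2}-\alpha$, the $c_\sigma$ grow only logarithmically. Hence $\xi_3\to2/(c_\downarrow-c_\uparrow)$, that is,

$$
\xi_3\to\frac{\pi\alpha}{2\Delta}\left[\ln\frac{9w^2}{4\alpha E_0}-\frac1{\nu_0\alpha V}\right]^{-1}.\tag{24}
$$

For the couplings of Ref. [5], $\alpha=0.075w$ and $\Delta=0.1w$, vacancies give $\xi_3\approx0.18$. Near the resonant value of $V$ at which the bracket vanishes, the ratio becomes arbitrarily large, with either sign.

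### C. Metal regime

We now take four electron circles, any $\theta$, and weak impurities. At lowest order $M=\overline{V^2}\cdot1$. The factor $\overline{V^2}$ cancels from Eqs. (18) and (20), and we drop it.

Put $f_0=(E,-\Delta\boldsymbol\ell)$ and $Q=E^2+\Delta^2$. Then $R_\eta f_b=f_0-\eta\alpha(e_0+\varsigma e_3)$ and $\langle f\rangle=4\nu_0f_0$, so

$$
z_b=\frac{E^2-\Delta^2-2\eta\alpha E_\varsigma}{8(Q-\eta\alpha E_{-\varsigma})},\qquad\tilde M=1,\qquad\Gamma_{\varsigma\varsigma'}=1+2\beta_\varsigma^2\delta_{\varsigma\varsigma'}.\tag{25}
$$

To first order in $\alpha$,

$$
Z_\varsigma=\frac{E^2-\Delta^2}{4Q},\qquad
Z'_\varsigma=-\frac{\alpha}{4Q^2}\big[E(E^2+3\Delta^2)+\varsigma\Delta\ell_z(3E^2+\Delta^2)\big].\tag{26}
$$

Equation (20) then gives

$$
a_2=\frac{2\alpha E}{E^2-\Delta^2},\qquad
\frac{a_1}{a_2}\simeq1+\frac{\Delta^2}{E^2}\sin^2\theta,\qquad
\frac{a_3}{a_2}\simeq-\frac{\Delta^2}{2E^2}\sin\theta\cos\theta,\tag{27}
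$$

where the two ratios are expanded to order $\Delta^2/E^2$. This accounts for the nearly isotropic Edelstein effect of Ref. [5]. At $\Delta=0$ it reproduces the known efficiency $2\alpha/E$ of Rashba graphene [15].

At the next order in the potential, $T_{\rm A}=V+V^2g_{\rm A}$. Using $\hat\nu_{\rm A}=\nu_0(E-\Delta\boldsymbol\ell\cdot\boldsymbol\sigma)$, we find $M_{02}=0$ and, for $i=1,3$,

$$
M_{i2}=\vartheta\,(\boldsymbol\ell\times\mathbf e_2)_i,\qquad\vartheta=-2\pi\nu_0\Delta\,\overline{V^3}\big/\overline{V^2}.
$$

In the space of indices 0, 1, 3, let $P$ be the projector orthogonal to $f_0$. Splitting $e_0+\varsigma e_3$ into parts parallel and orthogonal to $f_0$ and summing over $b$ gives

$$
\sum_b\gamma_bf_bf_b^\top=1-P+\frac{\alpha^2}{Q}P\big(e_0e_0^\top+e_3e_3^\top\big)P+O(\alpha^4).\tag{28}
$$

By Eq. (17), the vector $\xi=(0,\xi_1,\xi_3)$ equals this matrix acting on $\xi+\vartheta\,\boldsymbol\ell\times\mathbf e_2$. Since $\boldsymbol\ell\times\mathbf e_2$ is orthogonal to $f_0$, we get $P\xi=(\alpha^2\vartheta/Q)\sin\theta\,Pe_3$ at leading order. The condition $\xi_0=0$ then fixes $\xi=(\alpha^2\vartheta/Q)\sin\theta\,e_3$. Therefore

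$$
\delta\mathbf s_-=\frac{B}{ev}(\boldsymbol\ell\cdot\mathbf j)\,\hat{\mathbf z},\qquad
B=-\frac{2}{\sqrt3w^2}\,\frac{\overline{V^3}}{\overline{V^2}}\,\frac{\alpha^3\Delta E}{E^4-\Delta^4}.\tag{29}
$$

At $\theta=\pi/2$ this agrees with the expansion of Eq. (21).

The simulations of Ref. [5] used potentials $\pm V_{\rm d}$ of random sign, for which $\overline{V^3}=0$ and this leading term cancels. Substituting their values $E=0.3w$ and $V_{\rm d}=0.5w$ into Eq. (21) leaves only $\xi_3\approx2\times10^{-3}$.

### D. Half-metal regime

With a single circle, Eq. (6) and $\langle\chi\rangle=0$ determine the response for any $\chi$:

$$
\delta\mathbf s_+=-\frac{\eta}{2ev}\Big[\hat{\mathbf z}\times\mathbf j+\frac{\varsigma\Delta}{E_\varsigma}(\boldsymbol\ell\times\mathbf j)_z\,\hat{\mathbf z}\Big],\qquad\delta\mathbf s_-=0.\tag{30}
$$

The half-metal of Ref. [5] has $\eta=-$ and $\varsigma={\rm sgn}\,\ell_z$. Equation (30) explains why its Edelstein coefficient $a_I$ depends on neither $\theta$ nor disorder, although the conductivity depends strongly on both.

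For the out-of-plane coefficient $c$ of that work, we obtain $c/a_I=-\Delta/[\,|\ell_z|(E+\Delta|\ell_z|)]$. Its growth at small $\ell_z$ is thus a band effect. The in-plane anisotropy $a'_I$ reported there, for finite samples with 30–50% impurities, is absent in the dilute Dirac limit.

## VI. Trigonal warping

We now restore the $1/w$ term of Eq. (2). The components of the spinor (4) satisfy

$$
\psi_1^*\psi_3+\psi_2^*\psi_4=\frac{p_+}{2R_\eta},\qquad\psi_1^*\psi_4=-\frac{i\eta\,(p_+^2+D_+^2)}{4E_\varsigma R_\eta}.
$$

Since $\Pi^2=p_+^2+4i\alpha p_+|{\uparrow}\rangle\langle{\downarrow}|$, the first-order energy shift is $U/2R_\eta$, where

$$
U=-\frac{\varsigma}{3w}\Big[\Big(1+\frac{2\eta\alpha}{E_\varsigma}\Big){\rm Re}\,p_+^3+\frac{2\eta\alpha\Delta^2}{E_\varsigma}{\rm Re}\,(p_+\ell_+^2)\Big].\tag{31}
$$

The Fermi line is now $p^2+\mu_b^2-R_\eta^2+U=0$. The first term of $U$ warps the circle. The second displaces it in a direction set by $\boldsymbol\ell$.

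The Hellmann–Feynman theorem gives $\mathbf N=-\Delta^{-1}\partial\varepsilon/\partial\boldsymbol\ell$, with the components of $\boldsymbol\ell$ treated as independent. Differentiating the equation of the Fermi line, we find

$$
\mathbf N=\mathbf N_b+\frac1{2R_\eta}\big(\mathbf N_b\,\partial_E-\Delta^{-1}\partial_{\boldsymbol\ell}\big)U+O(w^{-2}).\tag{32}
$$

Every term in Eq. (32) lies in the plane of $\boldsymbol\ell$ and $\hat{\mathbf z}$, except the derivative of $\ell_+^2$. Thus $(\boldsymbol\ell\times\mathbf N)_z=-(\varsigma\eta\lambda\Delta/wE_\varsigma)\,{\rm Im}(u_+\ell_+^2)$. This is already of first order in $1/w$, so corrections to $\chi$ are not needed:

$$
(\boldsymbol\ell\times\delta\mathbf s_-)_z=-\frac{\lambda\Delta}{2evw}\sum_b\frac{\varsigma\eta}{E_\varsigma}\,{\rm Im}\big(j_{b+}\ell_+^2\big).\tag{33}
$$

The partial currents $\mathbf j_b$ are those of Sec. V A. Equation (33) is the leading value of the torque component that vanishes in the Dirac limit.

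In the half-metal we can obtain the whole vector. The constant $\mathbf N_b$ drops out because $\langle\chi\rangle=0$ exactly. The third harmonic of Eq. (32) drops out because Eq. (16) contains none. With $\Psi={\rm Re}(j_+\ell_+^2)$, the result is

$$
\delta\mathbf s_-=\frac{\varsigma\eta\lambda\Delta}{4evwE_\varsigma}\Big[\frac{\partial\Psi}{\partial\boldsymbol\ell}-\frac{\Delta}{E_\varsigma}\big(\varsigma\hat{\mathbf z}-\mathbf N_b\big)\Psi\Big].\tag{34}
$$

The occupied valley changes when $\boldsymbol\ell$ is reversed, so Eq. (34) is even in $\boldsymbol\ell$. It describes a field-like Néel torque and contains no impurity parameter. Its $\mathbf e_2$ component reaches a fraction $\lambda\Delta\sin\theta/w|E_\varsigma|$ of the in-plane Edelstein spin density. This is 3% for the half-metal of Ref. [5] ($E=0.05w$) at $\theta=\pi/4$.

The Néel torque also survives in the metal regime with Born scatterers. For $\alpha,\Delta\ll E$, Eq. (26) gives $\sum_\eta\eta\,\mathbf j_{\varsigma\eta}\simeq-(\alpha/E)(1+3\varsigma\Delta\ell_z/2E)\,\mathbf j$. Hence

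$$
(\boldsymbol\ell\times\delta\mathbf s_-)_z\simeq\frac{\alpha^2\Delta^2}{3evwE^3}\,\ell_z\,{\rm Im}\big(j_+\ell_+^2\big).\tag{35}
$$

Finally, the existence of a staggered polarization does not require dilute disorder. Consider the half-metal in the two-terminal geometry of Ref. [5], with clean leads, periodic transverse boundaries and current along $x$. Take $\sin\theta\sin2\phi\ne0$ and $E$ away from channel thresholds.

For $V_{\rm d}=0$, the response to a bias is a Riemann sum over channels for $\langle\chi\mathbf N\rangle$ with $\chi\propto{\rm sgn}\,u_x$. The sum converges with increasing width, since the threshold singularities of left and right movers cancel. Equation (33) holds for any $\chi$. The response is therefore nonzero for a sufficiently wide sample and sufficiently large $w$.

For each of the finitely many impurity configurations, the Lippmann–Schwinger equation makes the scattering states rational functions of $V_{\rm d}$, regular at $V_{\rm d}=0$. The averaged $\delta\mathbf s_-$ is then a rational function that is nonzero at the origin. At any concentration, it can vanish for at most finitely many values of $V_{\rm d}$.

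## VII. Antiferromagnetic dynamics

The torque of Eq. (29) can compensate damping. To see this, consider an isotropic antiferromagnet with exchange frequency $\Omega$ and Gilbert constant $\alpha_{\rm G}\ll1$:

$$
\dot{\mathbf n}^{\rm A,B}=\mathbf n^{\rm A,B}\times\Big[-\Omega\,\mathbf n^{\rm B,A}+\frac{J\mathcal A}{\hbar}(\delta\mathbf s_+\pm\delta\mathbf s_-)-\alpha_{\rm G}\dot{\mathbf n}^{\rm A,B}\Big],\qquad\mathbf n^{\rm A,B}=\mathbf m\pm\boldsymbol\ell.\tag{36}
$$

We assume that the motion is slow compared with electron relaxation. For a steady current along $x$, there are solutions with $\boldsymbol\ell\simeq(\sin\theta,0,\cos\theta)$ and $\mathbf m=m\hat{\mathbf y}$, $|m|\ll1$.

Equations (27) and (29) give $\dot\theta=2\Omega m-h_{\rm E}$ and $\dot m=-h_{\rm s}\sin^2\theta-\alpha_{\rm G}\dot\theta$. Here $h_{\rm E}=J\mathcal Aa_2j/2ev\hbar$ and $h_{\rm s}=J\mathcal ABj/ev\hbar$ are constants. The Edelstein field drops out when $m$ is eliminated:

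$$
\frac{\ddot\theta}{2\Omega}+\alpha_{\rm G}\dot\theta=-h_{\rm s}\sin^2\theta.\tag{37}
$$

The right-hand side has a nonzero mean over a revolution, so it cannot derive from an anisotropy energy. For $\alpha_{\rm G}^2\Omega\ll|h_{\rm s}|\ll\alpha_{\rm G}\Omega$, iteration about uniform rotation gives

$$
\theta\simeq-\omega t-\frac{\alpha_{\rm G}^2\Omega}{h_{\rm s}}\cos2\omega t,\qquad\omega=\frac{h_{\rm s}}{2\alpha_{\rm G}}.\tag{38}
$$

This is the running state familiar from spin Hall oscillators [16], sustained here by a current in the antiferromagnet itself. We have not studied its stability against motion out of the $xz$ plane. With $\delta\mathbf s_-=0$, every solution of Eq. (37) would come to rest.

## VIII. Conclusions

Equivalent sublattices do not forbid a current-induced staggered polarization in the Rashba honeycomb antiferromagnet. The symmetry argument for its vanishing needs both isotropic Dirac cones and symmetric scattering rates. Skew scattering gives an anti-damping torque whose ratio to the Edelstein torque stays finite in the dilute limit and can exceed one. Trigonal warping gives a field-like Néel torque that, in the half-metal, is fixed by band parameters alone.

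The closed formulas hold at leading order in impurity concentration and for energies small compared with the hopping. At high concentration we have shown that the staggered polarization of the half-metal is generically nonzero, but we have not determined its size. Repeating the simulations of Ref. [5] with dilute vacancies and an in-plane Néel vector would test Eq. (23) directly.
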